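\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Measurable sets with the covariogram of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariogram of a set records the volume of its intersection with each of
its translates. We prove that a measurable planar set having the covariogram of
a convex body is convex, up to a null set. Hence every planar convex body is
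determined by its covariogram among all measurable sets, up to translations,
reflections and null sets. We also prove that a measurable set is convex, up to
a null set, when it has the covariogram of a convex polytope of any dimension,
or of a three-dimensional convex body of class $C^2_+$.
\end{abstract}
\maketitle

\section{Introduction}

Let $A\subset\R^n$, $n\geq2$, be a set of finite Lebesgue measure $\la_n(A)$.
Its \emph{covariogram} is
\[
g_A(x)=\la_n(A\cap(A+x)),\qquad x\in\R^n .
\]
Knowing $g_A$ amounts to knowing the modulus of the Fourier transform of
$\mathbf 1_A$. We call two sets \emph{equivalent} if they differ by a null set.
Equivalent sets have equal covariograms, and so do $A$, $A+x$ and $-A$.
Matheron~\cite{Ma} asked whether a convex body, that is, a compact convex set
with interior points, can be recovered from its covariogram. Averkov and
Bianchi answered the question in the plane.

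\begin{theorem}[\cite{AB}]\label{thAB}
If $K$ and $L$ are planar convex bodies and $g_K=g_L$, then $L$ is a translate
of $K$ or of $-K$.
\end{theorem}

This fails for $n\geq4$ \cite{Bi05}. For $n=3$ it holds when $K$ is a polytope
\cite{Bi09}, and a recent preprint of Liu, Lu, Sun and Yang~\cite{LLSY} proves
it for all convex bodies. See \cite{Bi23} for a survey. In these results both
sets are assumed convex. When neither is convex, uniqueness fails even for
polygons \cite{GGZ}. We study the intermediate case.
\smallskip

\textbf{Convexity problem.} \emph{Let $A\subset\R^n$ be measurable and let
$g_A=g_K$ for a convex body $K$. Is $A$ equivalent to a convex body?}
\smallskip

Benassi, Bianchi and D'Ercole~\cite{BBD} gave a positive answer for two classes
of planar compact sets. The first consists of the closures of bounded open sets
whose interior has at most two components. The second consists of the sets
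bounded by finitely many disjoint simple closed polygonal curves. We know of no
later enlargement of these classes. Our main result removes every assumption
on $A$.

\begin{theorem}\label{thplane}
If $A\subset\R^2$ is measurable and $g_A=g_K$ for a convex body $K$, then $A$
is equivalent to a convex body.
\end{theorem}

In higher dimensions we still allow $A$ to be arbitrary, but we restrict $K$.
A body is of class $C^2_+$ if its boundary is $C^2$ with positive Gauss
curvature.

\begin{theorem}\label{thpoly}
If $A\subset\R^n$ is measurable and $g_A=g_K$ for a convex polytope $K$, then
$A$ is equivalent to a convex polytope.
\end{theorem}

\begin{theorem}\label{thsmooth}
If $A\subset\R^3$ is measurable and $g_A=g_K$ for a convex body $K$ of class
$C^2_+$, then $A$ is equivalent to a convex body.
\end{theorem}

If $A$ is a finite union of polytopes and $g_A=g_K$, then $K-K$, and hence $K$,
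is a polytope. So Theorem~\ref{thpoly} extends the polygonal theorem of
\cite{BBD} to every dimension.

\begin{corollary}\label{cor}
Let $K$ be a planar convex body, a convex polytope in $\R^3$, or a $C^2_+$
convex body in $\R^3$. Then every measurable set with covariogram $g_K$ is
equivalent to a translate of $K$ or of $-K$. In every dimension the same holds
for most convex bodies $K$, in the sense of Baire category.
\end{corollary}

Only the $C^2_+$ case of the corollary relies on \cite{LLSY}. We do not solve
the convexity problem for arbitrary convex bodies when $n\geq3$.

As in \cite{BBD}, we start from the support of $g_A$ and its derivatives at the
origin. In the plane these show that $A$ and its convex hull have the same
perimeter. This is not enough, since lines that miss $A$ may compensate for
lines that meet it several times. Our additional tool is the remainder in the
first-order expansion of $g_A$, which bounds the number of short chords of $A$.
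For a convex body this remainder is tied to the values of the covariogram near
the boundary of its support; the relation is close to the description of
$\nabla g_K$ by inscribed parallelograms in \cite{Ma,AB}. If $K$ has infinitely
many directions without corners, we turn this relation into an inequality
between short horizontal and short vertical chords of $A$, and iterate it.
Otherwise we count the corners of $A$. This is done in Section~\ref{secplane}.

Section~\ref{sechigh} treats higher dimensions. The proof of
Theorem~\ref{thpoly} combines a volume comparison with a factorization of
Laplace transforms. The idea of factorizing comes from the work of Rosenblatt
and Seymour~\cite{RS} on homometric sets, and it is also the starting point of
\cite{LLSY}.

\section{Definitions, notation and preliminaries}\label{secprel}

We write $\la_k$ for $k$-dimensional Hausdorff measure, $|X|$ for the length of
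a subset of a line, $t_+=\max\{t,0\}$, and $B(p,r)$ for an open ball. Let
$X\subset\R^n$ be bounded and $u\in\Sp^{n-1}$. Then $DX=X-X$ is the difference
set, $X|u^\perp$ the orthogonal projection, $h_X$ the support function, and
$w(X,u)=h_X(u)+h_X(-u)$ the width. The \emph{cap} of depth $\de$ and the
\emph{face} in direction $u$ are
\[
X(u,\de)=\{x\in X: x\cdot u\geq h_X(u)-\de\},\qquad F(X,u)=X(u,0).
\]
For convex geometry we refer to \cite{Sc}.

Let $A$ be a bounded set of finite perimeter, with reduced boundary $\pa^*A$
and outer normal $\nu_A$. Let $S_A$ be the image under $\nu_A$ of $\la_{n-1}$
restricted to $\pa^*A$. We use the following standard facts
\cite[Chapters 2 and 3]{AFP}.
\begin{enumerate}[(B1)]
\item The distributional gradient of $\mathbf 1_A$ is $-\nu_A\la_{n-1}$
restricted to $\pa^*A$. Thus $\mathbf 1_A$ is a.e.\ constant on any connected
open set that meets $\pa^*A$ in a $\la_{n-1}$-null set.
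\item For $v\in\Sp^{n-1}$ and a.e.\ $y\in v^\perp$, the section
$A\cap(y+\R v)$ is equivalent to the union of a finite number $N_v(y)$ of
disjoint non-degenerate closed segments, with endpoints in $\pa^*A$. We call
them \emph{chords} of $A$. Moreover
$2\int N_v=\int_{\pa^*A}|\nu_A\cdot v|\,d\la_{n-1}$.
\item If $H$ is a hyperplane or the boundary of a convex body, then $\nu_A$ is
normal to $H$ at $\la_{n-1}$-a.e.\ point of $H\cap\pa^*A$. The sections of
$\mathbf 1_A$ by the hyperplanes $\{x\cdot u=t\}$, viewed in $L^1(u^\perp)$,
have essential one-sided limits at each $t$. The right limit minus the left one
equals $-\nu_A\cdot u$ on $\pa^*A$ and zero elsewhere.
\item For $\la_{n-1}$-a.e.\ $p\notin\pa^*A$ we have
$\la_{n-1}(\pa^*A\cap B(p,r))=o(r^{n-1})$ as $r\to0$.
\end{enumerate}
Galerne~\cite{Ga} proved that a set $A$ of finite measure has finite perimeter
if and only if $g_A$ is Lipschitz, and that in this case
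$(g_A(o)-g_A(tv))/t\to\int N_v$ as $t\downarrow0$.

\emph{From now on $K$ is a convex body, $A$ is measurable, and $g_A=g_K=:g$.}
We replace $A$ by the set of its points of density one. Then $g(x)>0$ exactly
when $x\in DA$, so $DA=\inte DK$ and $A$ is bounded. Put $C=\conv(\cl A)$. Then
\begin{equation}\label{diff}
D(\cl A)=DC=DK .
\end{equation}
Since $g_K$ is Lipschitz, $A$ has finite perimeter and
\begin{equation}\label{Nv}
\int_{v^\perp}N_v\,d\la_{n-1}=\la_{n-1}(K|v^\perp),\qquad v\in\Sp^{n-1}.
\end{equation}
By (B2) and the injectivity of the cosine transform on even measures,
\begin{equation}\label{even}
S_A(\omega)=S_K(\omega)\quad\text{for every Borel set }
\omega=-\omega\subset\Sp^{n-1}.
\end{equation}
By (B1), $A$ is equivalent to $C$ as soon as $\pa^*A\subset\pa C$ up to a
$\la_{n-1}$-null set. We set
\[
a(u,\de)=\la_n(A(u,\de)),\qquad k(u,\de)=\la_n(K(u,\de)).
\]

\begin{lemma}\label{caps}
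Let $u\in\Sp^{n-1}$ and $\de>0$.
\begin{enumerate}[(i)]
\item $k(u,\de)/\de^n$ is non-increasing in $\de$.
\item $a(u,\de)\,a(-u,\de)\geq4^{-n}k(u,\de)\,k(-u,\de)$.
\item A translate of $C(u,\de)$ is contained in $K(u,\de)-K(-u,\de)$.
\item If $C(u,\de)\subset B(p,r)$, then
$a(u,\de)\leq\de\,\la_{n-1}(\pa^*A\cap B(p,r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use a homothety centred in $F(K,u)$. The integral of $g$ over
$(DK)(u,\de)$ is the measure of the set of pairs $(p,q)\in A\times A$ with
$(p-q)\cdot u\geq w(K,u)-\de$. It is therefore at most $a(u,\de)a(-u,\de)$.
Computed from $K$, it is at least $k(u,\de/2)k(-u,\de/2)$. With (i) this gives
(ii). If $q\in F(C,-u)$, then \eqref{diff} gives
$C(u,\de)-q\subset(DK)(u,\de)\subset K(u,\de)-K(-u,\de)$, which is (iii).
Finally, by (B2), almost every line parallel to $u$ that meets $A(u,\de)$ in
positive length contains a point of $\pa^*A\cap C(u,\de)$. This gives (iv).
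\end{proof}

The next lemma locates the flat parts of $\pa^*A$. Let
\[
\Sigma_u=\{x\in\pa^*A:\nu_A(x)=\pm u\},\qquad \ell_\pm=\la_{n-1}(F(K,\pm u)).
\]
By \eqref{even}, $\la_{n-1}(\Sigma_u)=\ell_++\ell_-$. Inclusions involving
$\Sigma_u$ are understood up to $\la_{n-1}$-null sets.

\begin{lemma}\label{flat}
If $\ell_+\ell_->0$, then $\Sigma_u\subset F(C,u)\cup F(C,-u)$, and its parts
in these two faces have measures $\ell_+$ and $\ell_-$, in some order. If
exactly one of $\ell_\pm$ is positive, then $\Sigma_u$ lies in one hyperplane
orthogonal to $u$, and $\nu_A$ is a.e.\ constant on $\Sigma_u$.
\end{lemma}

\begin{proof}
Let $H_t=\{x\cdot u=t\}$ and $f(t)=\la_{n-1}(A\cap H_t)$. By (B1), the
distributional derivative $f'$ is a finite measure. By (B3), its mass $J_t$ at
$t$ satisfies $|J_t|\leq\la_{n-1}(\Sigma_u\cap H_t)$, with equality only if
$\nu_A$ is a.e.\ constant on $\Sigma_u\cap H_t$.

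The autocorrelation of $f$ is obtained by integrating $g$ over the hyperplanes
$H_t$. Hence $g$ determines the autocorrelation of $f'$, whose mass at $r$ is
$\sum_tJ_tJ_{t+r}$. The section function of $K$ jumps only at the ends of its
support, by $\ell_-$ and $-\ell_+$. Put $t_1=-h_C(-u)$ and $t_2=h_C(u)$. Taking
$r=0$ and $r=w(K,u)=t_2-t_1$, we get
$\sum_tJ_t^2=\ell_+^2+\ell_-^2$ and $J_{t_1}J_{t_2}=-\ell_+\ell_-$. Therefore
\[
(\ell_++\ell_-)^2\geq\Big(\sum_t|J_t|\Big)^2
\geq\sum_tJ_t^2+2|J_{t_1}J_{t_2}|=(\ell_++\ell_-)^2 .
\]
Equality in the second inequality gives $J_tJ_{t'}=0$ for $t<t'$ unless
$(t,t')=(t_1,t_2)$. Equality in the first shows that the hyperplanes with
$J_t\neq0$ carry all of $\Sigma_u$, with constant normal on each. Both claims
follow.
\end{proof}

\section{Comparison with the covariogram of a planar convex body}
\label{secplane}

In this section $n=2$. For $v\in\Sp^1$ and $t>0$ define
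\[
\Delta(tv)=t\,\la_1(K|v^\perp)-g(o)+g(tv).
\]
Let $\sigma_v(t)$ be the length of the set of $y\in K|v^\perp$ for which
$|K\cap(y+\R v)|<t$. The chord length of $K$ is concave in $y$, and its maximum
is at least the inradius $r$ of $K$. Hence $\sigma_v(t)\leq c_0t$, where
$c_0=\diam K/r$.

\begin{lemma}\label{short}
Let $I$ range over the chords of $A$ on the line $y+\R v$. Then
\begin{equation}\label{shorteq}
\int_{v^\perp}\sum_I(t-|I|)_+\,dy\leq\Delta(tv)
=\int_{K|v^\perp}\big(t-|K\cap(y+\R v)|\big)_+\,dy\leq c_0t^2 .
\end{equation}
The chords of $A$ parallel to $v$ and shorter than $t$ cover an area at most
$4c_0t^2$.
\end{lemma}

\begin{proof}
If $X\subset\R$ is a finite union of disjoint intervals $I$, then
$|X\setminus(X+t)|\leq\sum_I\min\{t,|I|\}$, with equality for a single
interval. Integrating over $y$ and using \eqref{Nv} gives the first inequality
and, applied to $K$, the equality. The last inequality follows from
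$\sigma_v(t)\leq c_0t$. For the final claim, apply \eqref{shorteq} with $2t$ in
place of $t$, noting that $|I|\leq2t-|I|$ when $|I|<t$.
\end{proof}

Let $k_*(u,\de)$ and $k^*(u,\de)$ be the smaller and the larger of the numbers
$k(\pm u,\de)$. By Lemma~\ref{caps}(i), there is $c_1>0$ such that
$k_*(u,\de)\geq c_1\de^2$ for all $u$ and all $\de\leq w(K,u)$.

\begin{lemma}\label{mass}
If $0<\de\leq w(K,u)$, then
\[
k_*(u,\de)/64\leq a(u,\de)\leq\la_2(C(u,\de))\leq4k^*(u,\de).
\]
\end{lemma}

\begin{proof}
Take $p\in F(K,u)$ and $q\in F(K,-u)$, and project onto $u^\perp$ along $p-q$.
The convex set $K(\pm u,\de)$ contains a segment parallel to $p-q$ of height
$\de$. So its projection has length at most $2k(\pm u,\de)/\de$. By
Lemma~\ref{caps}(iii), the projection of $C(u,\de)$ has length at most
$4k^*(u,\de)/\de$. This proves the upper bound. The lower bound follows from
Lemma~\ref{caps}(ii) and the upper bound for $-u$.
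\end{proof}

We call $u$ \emph{sharp} if $u$ or $-u$ is interior to the normal cone of $K$
at some point, and \emph{blunt} otherwise. As $\de\to0$, the ratio
$k(u,\de)/\de^2$ tends to the area of the cap of depth one of the closed
tangent cone of $K$ at a point of $F(K,u)$. This area is finite exactly when
$u$ is interior to the normal cone at that point. Consequently:
\begin{itemize}
\item if $u$ is sharp, there is $L$ such that $k_*(u,\de)\leq L\de^2$ for all
$\de>0$;
\item if $u$ is blunt, then $k_*(u,\de)/\de^2\to\infty$ as $\de\to0$, and, by
concavity of the chord length, $\sigma_v(t)=o(t)$ as $t\to0$ for $v\perp u$.
\end{itemize}
We distinguish two cases, according to the number of blunt directions.

\subsection*{Infinitely many blunt directions}

The following lemma finds, at the top of $A$, a rectangle whose part outside
$A$ is controlled by short chords.

\begin{lemma}\label{window}
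Assume that $e_2$ is blunt and $h_C(e_2)=1$. Let
$A_s=\{\xi\in\R:(\xi,1-s)\in A\}$ be the row of $A$ at depth $s$. For every
sufficiently small $\rho>0$ the following hold.
\begin{enumerate}[(i)]
\item $|A_s|$ is essentially bounded away from zero on each compact subinterval
of $(0,2\rho]$.
\item Let $0<\tau\leq\rho$. Let $Z$ be the set of abscissas of the vertical
chords of $A$ that are shorter than $\tau$ and meet the strip
$\R\times[1-\tau,1]$. For all $t,\epsilon>0$ there is an interval $J$ of length
$t$ such that
\[
\int_0^\tau|J\setminus A_s|\,ds\leq
\int_0^\tau\sum_{I}(t-|I|)_+\,ds+2\tau|Z|+\epsilon ,
\]
where $I$ ranges over the chords in the row $A_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{mass} and bluntness, $a(e_2,s)>16c_0s^2$ for all small $s$. By
Lemma~\ref{short}, a set of vertical lines of positive measure then carries
chords of length at least $2s$ that meet $A(e_2,s)$. These chords cross all
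rows of depth between $s$ and $2s$. This proves (i).

For a.e.\ $\xi\notin Z$, each vertical chord with abscissa $\xi$ that meets the
strip extends down to depth $\tau$. Hence there is a set $\mathcal S$ of full
measure in $(0,\tau)$ with two properties. For $s\in\mathcal S$, the row $A_s$,
identified with the union of its chords, is a non-empty finite union of compact
intervals. For $s<s'$ in $\mathcal S$, we have
$|A_s\setminus(A_{s'}\cup Z)|=0$. Below, all depths belong to $\mathcal S$.

We collapse $Z$ by means of
$\pi(\xi)=\int_0^\xi\mathbf 1_{\R\setminus Z}$. This map is non-decreasing,
$1$-Lipschitz and onto. For finite unions of intervals $X$ and $Y$ it satisfies
$|\pi(X)\setminus\pi(Y)|=|X\setminus(Y\cup Z)|$. So each $B_s=\pi(A_s)$ is a
finite union of compact intervals, and every non-degenerate component of $B_s$
lies in $B_{s'}$ for $s'>s$.

Let $s_0$ be the infimum of the $s$ with $|B_s|>0$, or $s_0=\tau$ if there is
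none. For $s<s_0$ let $L_s$ be any component of $B_s$; it is a point. If
$s_0<\tau$, choose $s_1<s_0+\epsilon/t$ and a non-degenerate component
$L_{s_1}$ of $B_{s_1}$. For $s>s_1$ let $L_s$ be the component of $B_s$
containing $L_{s_1}$. The intervals $L_s$, $s\geq s_1$, are nested. Hence there
is an interval $J'$ of length $t$ that contains those of length at most $t$ and
is contained in the others. If $s_0=\tau$, take any $J'$ of length $t$. In both
cases
\[
|J'\setminus B_s|\leq(t-|L_s|)_+
\]
for all $s$ outside an interval of length less than $\epsilon/t$.

Choose an interval $J$ of length $t$ with $\pi(J)\subset J'$. Each $L_s$
contains $\pi(I)$ for some chord $I$ in $A_s$, and then $|I|\leq|L_s|+|Z|$.
Therefore, for the same values of $s$,
\[
|J\setminus A_s|\leq|J'\setminus B_s|+|Z|\leq(t-|I|)_++2|Z| .
\]
Integration gives (ii).
\end{proof}

\begin{proposition}\label{propinf}
If there are infinitely many blunt directions, then $A$ is equivalent to $C$.
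\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} By Lemma~\ref{mass}, a blunt direction is not
interior to any normal cone of $C$. So each point of $\pa C$ has at most two
blunt outer normals. Fix a blunt $u_1$. The faces $F(C,\pm u_1)$ have at most
four endpoints. Hence there is a blunt $u_2\neq\pm u_1$ whose faces
$F(C,\pm u_2)$ meet neither of them.

The problem is affine invariant. We may thus assume that $e_1$ and $e_2$ are
blunt, that $C$ and $K$ lie in $[0,1]^2$ and touch its four sides, and that $C$
contains no vertex of this square. Fix $\rho\in(0,1/4)$ such that $C$ misses
the four corner squares of side $\rho$, and such that Lemma~\ref{window} applies
at each of the four sides.

Let $E_1(t)$ be the integral of $\sum_I(t-|I|)_+$ over the horizontal lines
with ordinate in $[\rho,1-\rho]$. Define $E_2(t)$ in the same way with vertical
lines. Both functions are non-decreasing.

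\emph{Step 2: for all small $t$,}
\begin{equation}\label{key}
E_1(t)\leq4E_2\big(2\sigma_{e_1}(t)\big),\qquad
E_2(t)\leq4E_1\big(2\sigma_{e_2}(t)\big).
\end{equation}
By symmetry it suffices to prove the first inequality. Let $t$ be so small that
$\tau:=\sigma_{e_1}(t)\leq\rho$. If $\tau=0$, then $E_1(t)=0$ by
\eqref{shorteq}. Assume $\tau>0$. The horizontal chords of $K$ shorter than $t$
fill, up to a null set, two caps $K(\pm e_2,\de_\pm)$ with
$\de_++\de_-=\tau$. By \eqref{shorteq},
\[
\Delta(te_1)=t\tau-k(e_2,\de_+)-k(-e_2,\de_-).
\]
If $x$ has ordinate $1-\tau$, then
$K\cap(K+x)\subset K(e_2,\de_+)\cup(K(-e_2,\de_-)+x)$. Hence
\begin{equation}\label{upper}
g(x)\leq t\tau-\Delta(te_1).
\end{equation}

Apply Lemma~\ref{window}(ii) at the top and at the bottom of $A$. In both cases
$Z\subset[\rho,1-\rho]$, because $C$ misses the corner squares. A vertical
chord shorter than $\tau$ contributes at least $\tau$ to the integrand of
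$E_2(2\tau)$, so $\tau|Z|\leq E_2(2\tau)$. Let $H$ be the integral of
$\sum_I(t-|I|)_+$ over the horizontal lines with ordinate in
$[0,\tau]\cup[1-\tau,1]$. We obtain two rectangles $J_+\times[1-\tau,1]$ and
$J_-\times[0,\tau]$, each of area $t\tau$, whose parts outside $A$ have total
area at most $H+4E_2(2\tau)+2\epsilon$. The vector $x$ that carries the second
rectangle onto the first has ordinate $1-\tau$, and
\[
g(x)=g_A(x)\geq t\tau-H-4E_2(2\tau)-2\epsilon .
\]
Comparing with \eqref{upper} and letting $\epsilon\to0$, we get
$\Delta(te_1)\leq H+4E_2(2\tau)$. On the other hand,
$H+E_1(t)\leq\Delta(te_1)$ by \eqref{shorteq}. This proves \eqref{key}.

\emph{Step 3: iteration.} Let $E=\max\{E_1,E_2\}$. Since
$\sigma_{e_i}(t)=o(t)$, there is $t_0>0$ such that $E(t)\leq4E(t/4)$ for
$t\leq t_0$. By \eqref{shorteq},
\[
E(t_0)\leq4^jE(4^{-j}t_0)\leq4^{-j}c_0t_0^2\qquad\text{for every }j .
\]
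So $E(t_0)=0$. In particular, almost no row with ordinate in $[\rho,1-\rho]$
contains a chord shorter than $t_0$.

\emph{Step 4: conclusion.} By Lemma~\ref{flat} and (B3), the rows of $A$,
suitably redefined for a null set of ordinates, depend continuously in $L^1$ on
the ordinate $y\in(0,1)$, with at most one exception. At the exceptional
ordinate, one of the two one-sided limits contains the other.

The length of the rows is locally bounded away from zero on $(0,2\rho]$ and on
$[1-2\rho,1)$. On $(\rho,1-\rho)$ it is either zero or at least $t_0$. Since it
has at most one jump, it is at least $t_0$ there. Thus $N_{e_1}\geq1$ a.e.\ in
$(0,1)$, and \eqref{Nv} gives $N_{e_1}=1$ a.e. So the rows are non-degenerate
intervals whose endpoints vary continuously, except possibly at one ordinate,
where the two limit intervals are nested and non-degenerate. It follows that
$\Omega=\inte A$ is connected and equivalent to $A$.

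Every line that meets $\inte C$ has points of $\Omega$ on both sides, and so it
meets $\Omega$. Hence, for every $v$, $N_v\geq1$ a.e.\ on $C|v^\perp$. By
\eqref{diff} and \eqref{Nv}, $N_v=1$ a.e.\ on $C|v^\perp$. Given distinct
$p,q\in\Omega$, take $v$ parallel to $p-q$. Then $A$ contains almost all of the
convex hull of two small equal discs centred at $p$ and $q$. Therefore
$[p,q]\subset\Omega$, and $\Omega$ is convex.
\end{proof}

\subsection*{Finitely many blunt directions}

For $z\neq o$ let
\[
T(z)=\{p\in A: p+z\notin A,\ p-z\notin A\}.
\]
Almost every point of $T(z)$ lies on a chord parallel to $z$ and shorter than
$2\|z\|$. By Lemma~\ref{short},
\begin{equation}\label{Tz}
\la_2(T(z))\leq16c_0\|z\|^2 .
\end{equation}
If $p\in A(u,\de)$ and $z\cdot u>\de$, then $p+z\notin A$. Hence
\begin{equation}\label{shift}
p\in A(u,\de),\ z\cdot u>\de\quad\Longrightarrow\quad
p-z\in A\ \text{ or }\ p\in T(z).
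\end{equation}
We shall average \eqref{shift} over the rectangles
\[
R(u,b,\de)=\{su+yv:\de<s<2\de,\ |y|<b\de\},
\]
of area $2b\de^2$, where $v$ is a unit vector orthogonal to $u$.

\begin{lemma}\label{oneside}
Suppose that $k_*(u,\de)\leq L\de^2$ for all $\de>0$. There is $L'$, depending
only on $K$ and $L$, such that
$\min\{a(u,\de),a(-u,\de)\}\leq L'\de^2$ for all $\de>0$.
\end{lemma}

\begin{proof}
Let $R=R(u,25L,\de)$. This rectangle is invariant under $z\mapsto z'=3\de u-z$.
By \eqref{Tz}, $\la_2(T(z))\leq m\de^2$ for $z\in R$, where $m$ depends only on
$K$ and $L$.

Take $p\in A(u,\de)$ and $q\in A(-u,\de)$, and put $x=p-q-3\de u$. Since
$x\cdot u\geq w(K,u)-5\de$, the set $K\cap(K+x)$ lies both in $K(u,5\de)$ and
in $K(-u,5\de)+x$. Hence $g(x)\leq25L\de^2=\la_2(R)/2$. Moreover
$p-z=(q+z')+x$. So \eqref{shift}, applied to $u$ and to $-u$, gives
\[
\tfrac12\la_2(R)\geq g_A(x)\geq
\la_2\{z\in R: p\notin T(z),\ q\notin T(z')\}.
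\]
Averaging over $p$ and $q$, we obtain
\[
\frac12\geq1-\frac{m\de^2}{a(u,\de)}-\frac{m\de^2}{a(-u,\de)} .
\]
Thus $L'=4m$ works.
\end{proof}

\begin{lemma}\label{count}
Let $X$ be the set of points $p$ such that $F(C,u)=\{p\}$ for some sharp $u$,
and $\la_1(\pa^*A\cap B(p,r))=o(r)$ as $r\to0$. Then $X$ is countable.
\end{lemma}

\begin{proof}
It suffices to show, for each integer $L$, that only finitely many $p\in X$
have such a normal $u$ with $k_*(u,\de)\leq L\de^2$ for all $\de$.

Consider one such pair $p,u$. The diameter $d(\de)$ of $C(u,\de)$ tends to zero
with $\de$. By homothety this cap contains a disc of radius $c\de$, with $c>0$
independent of $\de$. Its area is thus at least $c\de\,d(\de)$. By
Lemmas~\ref{caps}(iv) and \ref{mass},
\[
a(u,\de)=o(\de\,d(\de))=o(k^*(u,\de)).
\]
Lemma~\ref{caps}(ii) now gives $a(-u,\de)/k_*(u,\de)\to\infty$, and so
$a(-u,\de)/\de^2\to\infty$. By Lemmas~\ref{mass} and \ref{oneside}, for all
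small $\de$,
\begin{equation}\label{corner}
c_1\de^2/64\leq a(u,\de)\leq L'\de^2 .
\end{equation}

Let $R=R(u,9L',\de)$. For small $\de$ we have
$\la_2(R)=18L'\de^2\geq2a(u,3\de)$. If $q\in A(u,\de)$, $z\in R$ and
$q-z\in A$, then $q-z\in A(u,3\de)$. By \eqref{shift}, the set of $z\in R$ with
$q\in T(z)$ therefore has area at least $9L'\de^2$.

Now take $M$ distinct points of this kind. For small $\de$ their caps are
disjoint. Integrating over $q$ in these caps and using \eqref{corner} and
\eqref{Tz}, we get
\[
M\,\frac{c_1\de^2}{64}\,9L'\de^2\leq
\int_{\|z\|\leq(9L'+2)\de}\la_2(T(z))\,dz\leq16\pi c_0(9L'+2)^4\de^4 .
\]
So $M$ is bounded in terms of $K$ and $L$.
\end{proof}

\begin{proposition}\label{propfin}
If there are only finitely many blunt directions, then $A$ is equivalent to $C$.
\end{proposition}

\begin{proof}
Let $U$ be the countable symmetric set of the normals to the edges of $DK$. In
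the plane, surface area measures are Minkowski additive. Hence, by \eqref{diff}
and \eqref{even}, $S_A$, $S_K$ and $S_C$ agree on symmetric sets.

If $u\notin U$, then $F(C,u)$ is a point. By Lemma~\ref{count} and (B4),
$\la_1$-almost every point of $\pa C$ with normal outside $U$ belongs to
$\pa^*A$. By (B3), $\nu_A\notin U$ at almost all of these points. Since
$S_A(\Sp^1\setminus U)=S_C(\Sp^1\setminus U)$, it follows that
$\{x\in\pa^*A:\nu_A(x)\notin U\}\subset\pa C$, up to a null set. It remains to
show that $\Sigma_u\subset\pa C$ for each $u\in U$.

Let $u\in U$ be sharp. Then $K$ has an edge orthogonal to $u$, so
$k^*(u,\de)\geq c\de$ for small $\de$ and some $c>0$. By Lemma~\ref{caps}(ii),
$a(u,\de)a(-u,\de)\geq cc_1\de^3/16$. By Lemma~\ref{oneside},
$\max\{a(u,\de),a(-u,\de)\}\geq c'\de$ for some $c'>0$. So the section function
of $A$ has a non-zero jump at one end of its support, and $\Sigma_u$ meets a
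supporting line of $C$ in positive length. Lemma~\ref{flat} gives
$\Sigma_u\subset\pa C$.

Only finitely many directions are left. By Lemma~\ref{flat},
$\pa^*A\cap\inte C$ lies in finitely many lines, up to a null set. These lines
divide $C$ into convex cells, and by (B1) $\cl A$ is a union of closed cells.
We finish with an argument from \cite{BBD}. Suppose that
$\Sigma_u\not\subset\pa C$ for some $u\in U$. Then $\Sigma_u$ lies in one line
through $\inte C$. So no cell of $\cl A$ meets a supporting line of $C$
orthogonal to $u$ in a segment, and the sets $F(\cl A,\pm u)$ are finite. By
\eqref{diff},
\[
F(DK,u)=F(\cl A,u)-F(\cl A,-u)
\]
is then finite. This contradicts $u\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thplane}]
Combine Propositions~\ref{propinf} and \ref{propfin}.
\end{proof}

\section{Polytopes and smooth bodies in higher dimensions}\label{sechigh}

Write $\Phi_X(\zeta)=\int_Xe^{\zeta\cdot x}\,dx$ and $G^*(\zeta)=G(-\zeta)$. The
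equality $g_A=g_K$ gives $\Phi_A\Phi_A^*=\Phi_K\Phi_K^*$. By an
\emph{exponential polynomial} we mean a finite sum
$G(\zeta)=\sum_pr_p(\zeta)e^{p\cdot\zeta}$, with $p\in\R^n$ and non-zero real
rational functions $r_p$. This representation is unique. The \emph{Newton
polytope} of $G$ is the convex hull of its exponents $p$. At a generic
$y\in\R^n$, its support function equals $\lim_{s\to+\infty}s^{-1}\log|G(sy)|$.
In particular, Newton polytopes add under multiplication.

\begin{lemma}\label{factor}
Let $K$ be a polytope. After translating $K$ and $A$, there are exponential
polynomials $G_1,G_2$ and a rational function $r$ such that
\[
\Phi_K=G_1G_2,\qquad \Phi_A=r\,G_1G_2^* .
\]
The Newton polytopes $P$ of $G_1$ and $Q$ of $G_2$ contain $o$ in their
relative interiors, and $K=P+Q$, $C=P-Q$.
\end{lemma}

\begin{proof}
By \eqref{even} and Lemma~\ref{flat}, $\pa^*A$ lies in finitely many
hyperplanes, up to a null set. By (B1), $A$ is equivalent to a finite union of
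non-overlapping simplices. For a simplex $X$ with vertices $p_0,\dots,p_n$,
\[
\Phi_X(\zeta)=n!\,\la_n(X)\sum_{i}
\frac{e^{p_i\cdot\zeta}}{\prod_{j\neq i}(p_i-p_j)\cdot\zeta}.
\]
Thus $\Phi_K$ and $\Phi_A$ are exponential polynomials. Their growth shows that
their Newton polytopes are $K$ and $C$.

Their exponents generate a free abelian group of finite rank. The exponential
polynomials with exponents in this group form a Laurent polynomial ring over
the field $\R(\zeta)$. This ring is a unique factorization domain, and its
units are the single terms $r(\zeta)e^{p\cdot\zeta}$. Write $\Phi_K=G_1G_2$ and
$\Phi_A=G_1G_3$ with $G_2$ and $G_3$ coprime. Then $G_2G_2^*=G_3G_3^*$, so
$G_3$ and $G_2^*$ divide each other. A translation of $A$ gives
$G_3=rG_2^*$. Finally, multiplying $G_1$ and $G_2$ by exponentials translates
$P$ and $Q$ as we please, and only translates $K$ and $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thpoly}]
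We use the notation of Lemma~\ref{factor}. Let $u$ be an outer facet normal of
$K$, and replace $u$ by $-u$ if necessary so that $\ell_+\geq\ell_-$. We claim
that
\begin{equation}\label{vol}
\int_{\Sigma_u}x\cdot\nu_A\,d\la_{n-1}\leq\ell_+h_K(u)+\ell_-h_K(-u),
\end{equation}
with equality only if $\Sigma_u\subset\pa C$. Sum \eqref{vol} over all such
pairs $\pm u$. By the divergence theorem the two sums are $n\la_n(A)$ and
$n\la_n(K)$, and both equal $ng(o)$. So the claim gives $\pa^*A\subset\pa C$ up
to a null set, and the theorem follows.

To prove the claim, choose a small $\eta\in\R^n$ such that none of the rational
functions involved has a denominator vanishing at $\pm\eta$. For $G$ one of our
exponential polynomials, write $G(\eta+su)=\sum_t\rho_t(s)e^{st}$ with $\rho_t$
rational. Let $d$ be the largest order of growth of the $\rho_t$ at infinity,
and define the \emph{leading part}
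\[
G^{\eta}(s)=\sum_t\Big(\lim_{s'\to\infty}(s')^{-d}\rho_t(s')\Big)e^{st}.
\]
The leading part of a product is the product of the leading parts. Hence
\begin{equation}\label{lead}
\Phi_K^{\pm\eta}(s)=G_1^{\pm\eta}(s)\,G_2^{\pm\eta}(s),\qquad
\Phi_A^{\eta}(s)=c\,G_1^{\eta}(s)\,G_2^{-\eta}(-s),\quad c\neq0 .
\end{equation}
Integrating by parts in the variable $x\cdot u$ gives, as $s\to\infty$ along
the imaginary axis,
\[
\Phi_A(\eta+su)=\frac1s\int_{\Sigma_u}(\nu_A\cdot u)\,
e^{\eta\cdot x+s\,u\cdot x}\,d\la_{n-1}(x)+O(|s|^{-2}).
\]
By Lemma~\ref{flat} the last integral is a non-zero sum of exponentials in $s$.
Such a sum does not tend to zero along the imaginary axis, so it is
$\Phi_A^\eta(s)$. In the same way,
\[
\Phi_K^{\eta}(s)=\ell_+(\eta)e^{sh_K(u)}-\ell_-(\eta)e^{-sh_K(-u)},\qquad
\ell_\pm(\eta)=\int_{F(K,\pm u)}e^{\eta\cdot x}\,d\la_{n-1}.
\]
The exponents of $G_1^{\pm\eta}$ lie in $[-h_P(-u),h_P(u)]$, and those of
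$G_2^{\pm\eta}$ lie in $[-h_Q(-u),h_Q(u)]$. Since $\ell_+>0$ and $K=P+Q$,
\eqref{lead} shows that both upper endpoints occur as exponents. If
$\ell_->0$, both lower endpoints occur too. We distinguish three cases.

1) \emph{$\ell_-=0$.} Then $\Phi_K^{\pm\eta}$ has a single term, and so has
each of its factors. By \eqref{lead},
$\Sigma_u\subset\{x\cdot u=h_P(u)-h_Q(u)\}$. Since $h_P,h_Q\geq0$, the left
side of \eqref{vol} is at most
\[
\ell_+|h_P(u)-h_Q(u)|\leq\ell_+(h_P(u)+h_Q(u))=\ell_+h_K(u).
\]
Equality forces $h_P(u)=0$ or $h_Q(u)=0$. As $o$ is relatively interior to $P$
and $Q$, one of them then lies in $u^\perp$. In that case the hyperplane
containing $\Sigma_u$ supports $C=P-Q$.

2) \emph{$\ell_+=\ell_-$.} By Lemma~\ref{flat}, $\Sigma_u\subset\pa C$, and
both sides of \eqref{vol} equal $\ell_+w(K,u)$.

3) \emph{$\ell_+>\ell_->0$.} Again $\Sigma_u\subset\pa C$. Let $m_\pm$ be the
measure of $\Sigma_u\cap F(C,\pm u)$, so that the left side of \eqref{vol} is
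$m_+h_C(u)+m_-h_C(-u)$. For small $\eta$, all zeros of $\Phi_K^{\pm\eta}$ have
negative real part. So the zeros of $G_1^\eta(s)$ have negative real part, and
those of $G_2^{-\eta}(-s)$ have positive real part.

If $m_\pm=\ell_\pm$, all zeros of $\Phi_A^\eta$ have negative real part. Then
$G_2^{-\eta}$ has no zeros, so it has a single term by Hadamard's theorem. Thus
$Q\subset u^\perp$ and $h_C(\pm u)=h_K(\pm u)$. If instead $m_\pm=\ell_\mp$,
the same reasoning gives $P\subset u^\perp$ and $h_C(\pm u)=h_K(\mp u)$. By
Lemma~\ref{flat} there is no other possibility, and in both cases \eqref{vol}
is an equality.
\end{proof}

The next proof uses a classical identity for three-dimensional bodies, in the
spirit of Howard's work on constant width and brightness~\cite{Ho}.

\begin{proof}[Proof of Theorem~\ref{thsmooth}]
Let $c,c'$ denote positive constants independent of $u$ and of the small number
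$\de$. Since $K$ is of class $C^2_+$, its caps of depth $\de$ have volume at
least $c\de^2$ and diameter at most $c'\sqrt\de$. By Lemma~\ref{caps}(iii), the
caps of $C$ have diameter at most $2c'\sqrt\de$, and hence volume $O(\de^2)$.
Lemma~\ref{caps}(ii) then gives $a(u,\de)\geq c\de^2$, with a new constant. By
Lemma~\ref{caps}(iv),
\[
\liminf_{r\to0}r^{-2}\la_2(\pa^*A\cap B(p,r))>0\qquad\text{for every }
p\in\pa C .
\]
By (B4), almost all of $\pa C$ lies in $\pa^*A$. The function
$w=w(K,\cdot)=w(C,\cdot)$ is even and positive, so (B3) and \eqref{even} give
\begin{equation}\label{wS}
\int w\,dS_C\leq\int w\,dS_A=\int w\,dS_K .
\end{equation}
For a convex body $M\subset\R^3$ we have, in terms of mixed volumes,
$\la_3(DM)=2\la_3(M)+6V(M,M,-M)$. Therefore
\[
\int w(M,\cdot)\,dS_M=3\la_3(M)+3V(M,M,-M)=2\la_3(M)+\tfrac12\la_3(DM).
\]
Since $DC=DK$, \eqref{wS} becomes $\la_3(C)\leq\la_3(K)=\la_3(A)$. As
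$A\subset C$, the two sets are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first statement follows from Theorems~\ref{thplane}, \ref{thpoly} and
\ref{thsmooth}, combined respectively with Theorem~\ref{thAB}, \cite{Bi09} and
\cite{LLSY}.

For the second, let $\mathcal F_m$ be the family of convex bodies $K$ for which
there is a measurable $A$ with $g_A=g_K$ and $\la_n(A\triangle L)\geq1/m$ for
every convex body $L$. We show that $\mathcal F_m$ is closed. Let
$K_j\in\mathcal F_m$ converge to a convex body $K$, and let $A_j$ be
corresponding sets. By \eqref{diff} we may translate the $A_j$ into a fixed
ball, and by \eqref{even} their perimeters are bounded. So a subsequence
converges in $L^1$ to a set $A$. This set has covariogram $g_K$ and shows that
$K\in\mathcal F_m$.

By Theorem~\ref{thpoly}, $\mathcal F_m$ contains no polytope, so it is nowhere
dense. If $K$ belongs to no $\mathcal F_m$, every set with covariogram $g_K$ is
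an $L^1$ limit of convex bodies, and hence is equivalent to one. Finally,
Goodey, Schneider and Weil~\cite{GSW} showed that most convex bodies are
determined by their covariogram among convex bodies, up to translations and
reflections. The intersection of two residual sets is residual.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded
Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AB} G.~Averkov and G.~Bianchi, \emph{Confirmation of Matheron's
conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc.
\textbf{11} (2009), 1187--1202.

\bibitem{BBD} C.~Benassi, G.~Bianchi and G.~D'Ercole, \emph{Covariogram of
non-convex sets}, Mathematika \textbf{56} (2010), 267--284.

\bibitem{Bi05} G.~Bianchi, \emph{Matheron's conjecture for the covariogram
problem}, J. London Math. Soc. (2) \textbf{71} (2005), 203--220.

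\bibitem{Bi09} G.~Bianchi, \emph{The covariogram determines three-dimensional
convex polytopes}, Adv. Math. \textbf{220} (2009), 1771--1808.

\bibitem{Bi23} G.~Bianchi, \emph{The covariogram problem}, in: Harmonic
Analysis and Convexity, De Gruyter, 2023.

\bibitem{Ga} B.~Galerne, \emph{Computation of the perimeter of measurable sets
via their covariogram. Applications to random sets}, Image Anal. Stereol.
\textbf{30} (2011), 39--51.

\bibitem{GGZ} R.~J.~Gardner, P.~Gronchi and C.~Zong, \emph{Sums, projections,
and sections of lattice sets, and the discrete covariogram}, Discrete Comput.
Geom. \textbf{34} (2005), 391--409.

\bibitem{GSW} P.~Goodey, R.~Schneider and W.~Weil, \emph{On the determination
of convex bodies by projection functions}, Bull. London Math. Soc. \textbf{29}
(1997), 82--88.

\bibitem{Ho} R.~Howard, \emph{Convex bodies of constant width and constant
brightness}, Adv. Math. \textbf{204} (2006), 241--261.

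\bibitem{LLSY} Y.~Liu, X.~Lu, Q.~Sun and K.~Yang, \emph{A solution to the
covariogram problem in $\R^3$}, preprint, 2026, arXiv:2612.06120.

\bibitem{Ma} G.~Matheron, \emph{Le covariogramme g\'eom\'etrique des compacts
convexes de $\R^2$}, Technical report, Centre de G\'eostatistique, \'Ecole des
Mines de Paris, 1986.

\bibitem{RS} J.~Rosenblatt and P.~D.~Seymour, \emph{The structure of homometric
sets}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 343--350.

\bibitem{Sc} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
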